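# Instability of gravitational baryogenesis in F(R) gravity: exact criterion and nonlinear fate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling of the baryonic current to the derivative of the curvature scalar is known to destabilize an equilibrium plasma, and an $R^2$ term has been reported to cure this. We solve the linear problem for any $F(R)$, any form factor of the coupling, and arbitrarily fast variation of $R$. Growing modes are absent if and only if there are no contact terms and a sum rule for baryon number violation is bounded by the coefficient of $R^2$. The proposed $R^2$ models fail this test. For fermions we also show, from the full Friedmann equations and the second law of thermodynamics, that the instability does not saturate. Arbitrarily small perturbations of the radiation-dominated universe make either the curvature or the Newton constant unbounded.

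## 1 Introduction

Gravitational baryogenesis (GBG) [1] is a variant of spontaneous baryogenesis [2] in which the phase coupled to the baryonic current is a function of the curvature scalar:

$$
{\cal L}_{GBG}=J^\mu\partial_\mu\theta(R). \tag{1.1}
$$

In the original model $\theta=R/m^2$. Arbuzova and Dolgov showed that this term leads to an unstable fourth order equation for $R$, for scalar baryons [3] and for fermions [4]. The fermionic result is linear, assumes chemical equilibrium, and requires $\dot R$ to vary slowly. Ref. [4] left three questions open: what happens when $\dot R$ varies quickly, whether nonlinear terms stop the growth, and whether $F(R)$ gravity or a form factor removes it.

Ref. [5] later concluded that an $R^2$ term stabilizes both versions. The field equations were examined in general form in Ref. [6], and a recent study of the kinetics regards the stability problem as open [7].

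Here we address all three questions. We count the growing modes using the exact linear response of the plasma and obtain a necessary and sufficient condition for their absence. It reverses the conclusion of Ref. [5] for both kinds of baryons. We then prove a singularity theorem for the nonlinear equations, with a lifetime bound that is independent of $F$, $\theta$ and the collision integral.

## 2 Equations of GBG in F(R) gravity

We use the signature $(-+++)$, the reduced Planck mass $M$, and the action

$$
S=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}F(R)+J^\mu\partial_\mu\theta(R)+{\cal L}_m\right]. \tag{2.1}
$$

The functions $F$ and $\theta$ are smooth, with $F(0)=0$, $F'(0)=1$ and $\theta'\neq0$. A form factor $g(R)$ corresponds to $\theta'=g(R)/m^2$.

For fermions, a baryonic phase rotation moves $\theta$ into the vertices that violate baryon number. Let $T_{\mu\nu}$ be the energy-momentum tensor of the rotated fields at fixed $\theta$, and put $I=\nabla_\mu J^\mu$. The dependence of $\theta$ on the metric adds $-\theta' I\,\delta R$ to the variation of the Lagrangian. Hence

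$$
\Phi R_{\mu\nu}-\frac{M^2}{2}Fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\Phi=T_{\mu\nu},
\qquad \Phi=M^2F'-2\theta' I . \tag{2.2}
$$

For $F=R$ and linear $\theta$ this is eq. (22) of Ref. [6]. The effective Newton constant is $1/(8\pi\Phi)$.

In the flat FRW metric $R=6(\dot H+2H^2)$. Define $U=(\Phi R-M^2F)/2$. Equation (2.2) gives

$$
3\Phi H^2+3H\dot\Phi=\rho+U, \tag{2.3}
$$

$$
-2\Phi\dot H-\ddot\Phi+H\dot\Phi=\rho+p, \tag{2.4}
$$

and its trace is

$$
3(\ddot\Phi+3H\dot\Phi)=\Phi R-2M^2F+\rho-3p . \tag{2.5}
$$

The baryon density $n$ and the energy density obey

$$
\dot n+3Hn=I,\qquad \dot\rho+3H(\rho+p)=\dot\theta I . \tag{2.6}
$$

## 3 Kinetic equation and response of the plasma

Consider first a plasma in kinetic equilibrium, with entropy density $s$, temperature $T=\partial\rho/\partial s$ and chemical potential $\mu=\partial\rho/\partial n$. All exactly conserved charges are set to zero. Since $\rho+p=Ts+\mu n$, eq. (2.6) gives

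$$
T(\dot s+3Hs)=(\dot\theta-\mu)I\ge0 . \tag{3.1}
$$

The inequality is the second law. The usual collision integral is

$$
I=\chi\Gamma\,(\dot\theta-\mu), \tag{3.2}
$$

where $\Gamma$ is the reaction rate and $\chi$ is the susceptibility, $n\simeq\chi\mu$. For perturbations proportional to $e^{\lambda t}$ with $|\lambda|\gg H$, write $\delta I=K\,\delta\theta$. Equation (3.2) yields

$$
K=\frac{\chi\Gamma\lambda^2}{\lambda+\Gamma}. \tag{3.3}
$$

Equation (3.2) fails when $\dot\theta$ changes during a collision [8]. At linear order this restriction can be removed with the Kubo formula [9], which was applied to slowly varying phases in Ref. [10].

In the unrotated representation the Hamiltonian of a volume $V$ is $\hat H-\dot\theta\hat B$, where $\hat B$ is the baryon number. Let $E_i$ and $p_i$ be the energies and Gibbs weights of $\hat H$, and put $\omega_{ji}=E_j-E_i$. For ${\rm Re}\,\lambda>0$,

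$$
\delta n=\frac{i\,\delta\dot\theta}{V}\int_0^\infty dt\,e^{-\lambda t}\langle[\hat B(t),\hat B]\rangle
=\delta\dot\theta\int_0^\infty\frac{d\sigma(\omega)}{\omega^2+\lambda^2},
$$

$$
d\sigma=\frac2V\sum_{E_j>E_i}(p_i-p_j)\,\omega_{ji}\,|B_{ji}|^2\,\delta(\omega-\omega_{ji})\,d\omega\ \ge 0 . \tag{3.4}
$$

With $z=\lambda^2$, the response is therefore

$$
K_0(z)=z\int_0^\infty\frac{d\sigma(\omega)}{\omega^2+z}. \tag{3.5}
$$

This holds to all orders in the matter couplings. The total weight obeys the sum rule

$$
\Sigma\equiv\int_0^\infty d\sigma=\frac1V\langle[\hat B,[\hat H,\hat B]]\rangle . \tag{3.6}
$$

In infinite volume we write $d\sigma=(2/\pi)\gamma(\omega)d\omega$. The power absorbed per unit volume from an oscillating phase is then $\gamma(\omega)\overline{\dot\theta^2}$. We assume that $\gamma$ is continuous and positive for $\omega>0$, integrable at zero, and polynomially bounded at infinity. Thus the plasma absorbs at every frequency.

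The kinetic result (3.3) is the special case $\gamma=\chi\Gamma\omega^2/(\omega^2+\Gamma^2)$, for which $\Sigma=\infty$. For the four-fermion vertex of Ref. [4], $\gamma\propto\omega^7$ at lowest order and high frequency, so (3.5) needs subtractions. To cover all such cases we allow

$$
K(z)=zP(z)+z(1-z)^N\int_0^\infty\frac{d\sigma(\omega)}{(1+\omega^2)^N(\omega^2+z)}, \tag{3.7}
$$

in units where the subtraction point is $z=1$. The real polynomial $P$ represents arbitrary contact terms $\partial_\mu\theta\,\Box^l\partial^\mu\theta$. Whenever (3.5) converges we take $N=0$.

Scalar baryons provide an example of a contact term. For a field $\phi$ of charge $B_\phi$, the coupling (1.1) differs from one removable by a phase rotation by $-B_\phi^2|\phi|^2\dot\theta^2$. The thermal average $\langle|\phi|^2\rangle=T^2/12$, used in Refs. [3,5], gives $P=-B_\phi^2T^2/6$.

## 4 Curvature instability

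We perturb a C-symmetric thermal plasma with $F'>0$. As in Refs. [3–5], the background is frozen, which requires rates much larger than $H$. The trace $\rho-3p$ has no linear response to $\theta$ by C symmetry, and its response to the metric is of relative order $H^2/\lambda^2$. Equations (2.2) and (2.5) become

$$
3\,\delta\ddot\Phi=-M^2F'\delta R,\qquad \delta\Phi=(M^2F''-2\theta'^2K)\,\delta R .
$$

The characteristic equation is

$$
D(z)\equiv K(z)-\alpha-\frac\beta z=0,\qquad
\alpha=\frac{M^2F''}{2\theta'^2},\quad \beta=\frac{M^2F'}{6\theta'^2}>0 . \tag{4.1}
$$

The neglected terms vanish as $M\to\infty$ at fixed $\alpha$, $\beta$ and $T$. Growing modes, ${\rm Re}\,\lambda>0$, correspond one to one to the zeros of $D$ in the plane cut along $(-\infty,0]$.

To count these zeros, put $x=-\omega^2$ and use $z/(\omega^2+z)=1+\omega^2/(x-z)$. Increasing $N$ if necessary, we obtain

$$
D(z)=Q(z)+(1-z)^N\int\frac{d\nu(x)}{x-z},\qquad
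(1-x)^Nd\nu=d\eta\equiv\beta\,\delta(x)dx+\omega^2d\sigma . \tag{4.2}
$$

Here $Q$ is a real polynomial and $\nu$ is a finite positive measure on $(-\infty,0]$. We now factor $D$ into a polynomial and a function without zeros. This is a version of the factorization of generalized Nevanlinna functions [11], and we give a direct proof.

Approximate $\nu$ weakly by positive measures with $j$ atoms $x_1<\dots<x_j\le0$. The corresponding rational functions $D_j$ converge to $D$ in the cut plane. Between neighbouring poles $D_j$ runs from $-\infty$ to $+\infty$, so it has a zero $y_i\in(x_i,x_{i+1})$. Define

$$
G_j(z)=-c_j\,\frac{\prod_{i<j}(z-y_i)}{\prod_{i\le j}(z-x_i)},
$$

with $c_j>0$ fixed by $G_j(1)=-1$. The quotient $r_j=D_j/G_j$ is a real polynomial of degree at most $\max(\deg Q,N)+1$, a bound independent of $j$.

Since its zeros and poles interlace, $G_j=\sum_i b_i/(x_i-z)$ with all $b_i>0$. Together with the normalization, this means

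$$
G_j(z)=\int\frac{1-x}{x-z}\,d\Pi_j(x)
$$

for a probability measure $\Pi_j$. The kernel is continuous on the compact interval $[-\infty,0]$ and equals $-1$ at $x=-\infty$. By Helly's theorem, a subsequence of the $\Pi_j$ converges to a probability measure $\Pi$ on this interval. The corresponding $G_j$ converge to

$$
G(z)=-c+\int_{(-\infty,0]}\frac{d\zeta(x)}{x-z},\qquad c\ge0,\quad d\zeta=(1-x)\,d\Pi . \tag{4.3}
$$

The function $G$ is negative for $z>0$. Off the real axis it has a nonzero imaginary part, unless $G\equiv-1$. So $G$ has no zeros in the cut plane. The polynomials $r_j$ therefore converge along the subsequence, and their limit $r$ is a real polynomial. We have shown that

$$
D(z)=r(z)\,G(z). \tag{4.4}
$$

Comparing the discontinuities across the cut gives $d\eta=r\,d\zeta$. The measure $\eta$ has an atom at $x=0$, so $r(0)\ne0$. For $x<0$ it has a continuous positive density. A root of $r$ there would give $\zeta$ infinite mass on a finite interval, which is impossible. Hence $r>0$ on the whole cut, and *the number of growing modes equals $\deg r$*.

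Suppose that $\deg r=0$. Then $\int d\eta/(1-x)<\infty$ by (4.3), which means $\Sigma<\infty$. Also, $D$ has a finite nonpositive limit as $z\to+\infty$. Since $K_0\to\Sigma$, this forces $P=0$ and $\Sigma\le\alpha$.

Conversely, under these conditions

$$
D=\Sigma-\alpha+\int \frac{d\eta}{x-z}.
$$

This is negative for $z>0$ and nonreal for nonreal $z$, so it has no zeros. We arrive at the first main result.

> **For any $F$, any form factor and any response of the form (3.7), there is no growing homogeneous mode if and only if the sum rule converges, the contact terms vanish, and**
>
> $$\frac1V\langle[\hat B,[\hat H,\hat B]]\rangle\ \le\ \frac{M^2F''}{2\theta'^2}. \tag{4.5}$$

The modes can be counted explicitly when (3.5) converges and $P=Z$ is a constant. Then $D=Zz+o(z)$ as $z\to+\infty$. The representation of $G$ through $\Pi$ gives $1/z\le|G|\le1$ for $z\ge1$, so $\deg r\le2$. Because $r>0$ on the cut and $G<0$ for $z>0$, the degree is odd exactly when $D>0$ at large positive $z$. This gives:

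| Case | Growing modes |
|---|---|
| $Z=0$ and $\Sigma\le\alpha$ | none |
| $Z=0$ and $\Sigma>\alpha$ | one, with real $\lambda$ |
| $Z>0$ | one, with real $\lambda$ |
| $Z<0$ | two |

For fermions with the collision integral (3.2) we have $Z=0$ and $\Sigma=\infty$. There is exactly one growing mode, for every $F$, $\theta$ and $\Gamma>0$. By (3.3), its rate $\lambda_*$ solves

$$
1=\frac{\alpha}{\chi\Gamma\lambda}+\frac{\alpha}{\chi\lambda^2}+\frac{\beta}{\chi\Gamma\lambda^3}+\frac{\beta}{\chi\lambda^4}. \tag{4.6}
$$

For $\alpha\ge0$ it follows that $\lambda_m\le\lambda_*<2\lambda_m$, where

$$
\lambda_m=\max\left\{\frac{\alpha}{\chi\Gamma},\ \Big(\frac\alpha\chi\Big)^{1/2},\ \Big(\frac\beta{\chi\Gamma}\Big)^{1/3},\ \Big(\frac\beta\chi\Big)^{1/4}\right\}. \tag{4.7}
$$

The last entry is the rate found in Ref. [4], which is recovered for $\alpha=0$ and $\lambda_*\ll\Gamma$. The right side of (4.6) increases with $\alpha$, so an $R^2$ term of the usual sign makes the growth faster.

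For $F=R+R^2/(6M_R^2)$, $\theta=R/m^2$ and $\Gamma\to\infty$, we find

$$
\frac{d^4R}{dt^4}-\frac{\kappa^4}{M_R^2}\frac{d^2R}{dt^2}-\kappa^4R=0,\qquad \kappa^4=\frac{M^2m^4}{6\chi}. \tag{4.8}
$$

In eq. (38) of Ref. [5] both minus signs appear as plus signs. Substituting eqs. (36) and (37) of that paper into its eq. (24) gives the signs in (4.8), which also agree with Ref. [4] as $M_R\to\infty$. The reported stabilization for fermions thus comes from a sign error.

For scalars the signs in Ref. [5] are correct, since $Z<0$. However, the term violating baryon number was omitted there, which amounts to $\sigma=0$. In the reported stable region there are then two real frequencies, with $\omega_+^2\omega_-^2=\beta/|Z|$. Restoring the absorption gives two growing modes, by the last row of the table. To first order in $\gamma$, these are the oscillations of the higher frequency, and

$$
{\rm Re}\,\lambda=\frac{\gamma(\omega_+)}{2\,(|Z|-\beta/\omega_+^4)}>0 . \tag{4.9}
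$$

## 5 Nonlinear stage

We return to the exact equations (2.3)–(2.6) for fermions and keep both the expansion and the heating of the plasma. Let $p=w\rho$ with constant $w>-1/3$, and put $\epsilon=1-3w$.

At a given entropy density the energy is smallest in equilibrium with $n=0$, where it equals $\rho(s,0)\propto s^{1+w}$. By the second law, $sa^3$ does not fall below its value at the initial time $t_0$. Therefore

$$
\rho(t)\ \ge\ \rho_{ad}(t)\equiv\rho(s_0,0)\,(a_0/a)^{3(1+w)} . \tag{5.1}
$$

The lifetime bound below uses no other property of the kinetics. In particular, the collision integral may be nonlinear and may have memory.

While $\Phi>0$, define

$$
b=a\sqrt\Phi,\qquad v=\frac{\dot\Phi}{\Phi},\qquad {\cal H}=\frac{\dot b}{b}=H+\frac v2,\qquad
h=\Big(\frac{\rho_{ad}}{3\Phi}\Big)^{1/2},\qquad u=\frac{\cal H}{h},
$$

and let $q=3(1+w)/2$. Up to a constant factor, $b$ is the scale factor of the Einstein frame. Equations (2.4) and (5.1) give

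$$
\dot{\cal H}=-\frac{\rho+p}{2\Phi}-\frac34v^2+\frac12{\cal H}v\ \le\ -qh^2-\frac34v^2+\frac12{\cal H}v . \tag{5.2}
$$

The definition of $h$ implies

$$
h=h_0\,(b_0/b)^{q}\,(\Phi/\Phi_0)^{(q-1)/2}, \tag{5.3}
$$

so $\dot h/h=-q{\cal H}+(q-1)v/2$. Using $2-q=\epsilon/2$, we obtain

$$
\dot u\ \le\ -qh(1-u^2)-\frac{3v^2}{4h}+\frac{\epsilon uv}{4}.
$$

The sum of the last two terms is at most $\epsilon^2u^2h/48$, whatever $v$ is. Hence

$$
\dot u\le-qh\,(1-k^2u^2),\qquad k^2=1+\frac{\epsilon^2}{72(1+w)} . \tag{5.4}
$$

Suppose that $k^2u_0^2<1$. By the Friedmann equation (2.3), this is the condition

$$
\rho+U+\frac{3\dot\Phi^2}{4\Phi}<\frac{\rho_{ad}}{k^2}\qquad\text{at }t=t_0 . \tag{5.5}
$$

Introduce the time $\tau$ by $d\tau=qkh\,dt$, with $\tau(t_0)=0$, and define $\tau_0$ by $\tanh\tau_0=ku_0$. Equation (5.4) reads $d(ku)/d\tau\le-(1-k^2u^2)$. The comparison theorem for ordinary differential equations gives

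$$
ku\le\tanh(\tau_0-\tau).
$$

Integrating $d\ln b=u\,d\tau/(qk)$, we find

$$
\Big(\frac b{b_0}\Big)^q\le\left[\frac{\cosh\tau_0}{\cosh(\tau_0-\tau)}\right]^{1/k^2}. \tag{5.6}
$$

By (5.3), $(\Phi/\Phi_0)^{(q-1)/2}dt=(b/b_0)^q\,d\tau/(qkh_0)$. On any interval $[t_0,t_1)$ where the solution exists with $\Phi>0$, we therefore have

$$
\int_{t_0}^{t_1}\Big(\frac{\Phi}{\Phi_0}\Big)^{(1+3w)/4}dt\ \le\
\frac{(1-k^2u_0^2)^{-1/(2k^2)}}{qk\,h_0}\int_{-\infty}^{\infty}\frac{dy}{(\cosh y)^{1/k^2}} . \tag{5.7}
$$

The right side is finite. For radiation it equals $\pi/\big(2h_0\sqrt{1-u_0^2}\big)$. Thus the solution cannot exist for all later times with $\Phi$ bounded away from zero.

With the collision integral (3.2) we can identify how the solution ends. Let $\rho(s,n)$, $T>0$ and $\chi\Gamma>0$ be smooth for $s>0$. The variables $(H,R,\Phi,\dot\Phi,s,n)$ obey a regular first order system, consisting of (2.5), the first equation of (2.6), (3.1), and

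$$
\dot H=\frac R6-2H^2,\qquad \theta'\dot R=\mu+\frac{I}{\chi\Gamma},\qquad\text{with}\quad I=\frac{M^2F'-\Phi}{2\theta'} . \tag{5.8}
$$

The difference ${\cal C}$ of the two sides of (2.3) satisfies $\dot{\cal C}=-4H{\cal C}$, so the constraint is preserved.

Let $[t_0,t_1)$ be the maximal interval of existence with $\Phi>0$, and suppose that $\inf\Phi>0$ on it. Then $t_1<\infty$ by (5.7). Assume that the invariant

$$
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=12\,[(\dot H+H^2)^2+H^4]
$$

stays bounded. Then $H$ and $R$ are bounded. Eliminating $\rho$ by (2.3) turns (2.5) into a linear equation for $\Phi$ with bounded coefficients. It follows that $\Phi$, $\dot\Phi$, $\rho$, $I$ and $n$ are bounded. The entropy density is bounded above because $\rho(s,0)\le\rho$, and away from zero by the second law. The solution therefore stays in a compact set and continues past $t_1$, which is a contradiction.

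It remains to see which initial data satisfy (5.5). For radiation $k=1$, and the standard cosmology, with $R=n=0$ and $\Phi=M^2$, is an exact solution. Consider the nearby data

$$
n=\dot\Phi=0,\qquad \Phi=M^2(1-\delta),\qquad R=R_1\delta,
$$

with $H$ fixed by (2.3). Choose $R_1>0$ such that $F''(0)R_1>-2$. Then $\rho=\rho_{ad}$ and

$$
U=-\tfrac12M^2R_1\left[1+\tfrac12F''(0)R_1\right]\delta^2+O(\delta^3).
$$

So (5.5) holds for all small $\delta\ne0$, and it is an open condition. This gives the second main result.

> **For any $F$ and any form factor, a solution satisfying (5.1) and (5.5) obeys the lifetime bound (5.7). With the collision integral (3.2), either its curvature becomes unbounded in finite time or its Newton constant is unbounded. For radiation, every neighbourhood of the standard initial data contains an open set of data with this fate.**

These are the data selected by the linear instability. On the growing mode of (4.6), to second order in the amplitude,

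$$
\rho-\rho(s,0)+U+\frac{3\dot\Phi^2}{4\Phi}
=\left[\frac{K^2}{2\chi\lambda_*^2}+\Big(\frac\alpha2-K\Big)+\frac{\beta}{2\lambda_*^2}\right]\delta\theta^2
=-\frac{I^2}{2\chi\Gamma\lambda_*}<0 .
$$

The last step uses (3.3) and (4.1). Within the approximation of section 4, a small perturbation of either sign therefore satisfies (5.5) once the growing mode dominates it.

For $w<1/3$ condition (5.5) has a small finite threshold. Take $F=R$, the Einstein value $R=\epsilon\rho/M^2$, $n=\dot\Phi=0$ and $\Phi=M^2(1-\delta)$. Then $U=-\epsilon\rho\delta/2$, and $\delta>\epsilon/[36(1+w)]$ is sufficient. For $\epsilon=0.1$ this is a change of $\Phi$ by about $0.2\%$.

## 6 Discussion and conclusion

Both results come from the shape of $U(\Phi,R)$. Its Hessian determinant is $-1/4$, so its stationary point is a saddle for every $F$. In ordinary $F(R)$ gravity, $R$ is an auxiliary variable fixed by $\partial U/\partial R=0$. This leaves $U\ge0$ when $F''>0$, while $F''<0$ gives the Dolgov–Kawasaki instability [12].

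In GBG the constraint is replaced by $\partial U/\partial R=-\theta'I$. The plasma gives $R$ inertia and friction, and $R$ can slide off the saddle. The force per unit displacement of $\theta$ that the plasma can exert at high frequency is $\Sigma$, which explains the threshold (4.5).

Several ingredients have precedents. In equilibrium the plasma acts like the $R\Box R$ term of sixth order gravity [13]. Equation (4.9) is an instance of the instability of negative-energy modes under dissipation [14]. Spectral positivity has been used to study the stability of semiclassical gravity [15]. Recollapse of flat universes is known for scalar fields with negative potentials [16], although section 5 makes no assumption on the shape of a potential.

Our results concern the action (2.1) taken literally. In an effective theory, a mode faster than the cutoff carries no physical information [17]. This may be the case for the modes that a divergent sum rule forces on the four-fermion model. Likewise, the singularity of section 5 shows that the model leaves its domain of validity without reaching a saturated state.

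An order-of-magnitude estimate shows when the growing mode is slow enough to be trusted. Take $F=R$ and $\theta=R/m^2$ at decoupling, $\Gamma=H$, with $w$ close to $1/3$. The asymmetry is $Y=n/s\simeq12|\epsilon|\chi H^3/(m^2s)$, and $M^2H^2\simeq Ts/4$. Eliminating $m$ from the third entry of (4.7) gives

$$
\lambda_*\simeq H\left(\frac{6\chi T}{s}\right)^{1/3}\left|\frac{\epsilon}{Y}\right|^{2/3}. \tag{6.1}
$$

For $\chi\sim T^2$, about a hundred species and $Y\simeq9\times10^{-11}$, this is a few times $10^6|\epsilon|^{2/3}H$. It is below $T$, and so within reach of kinetic theory, when

$$
T\lesssim3\times10^{11}\,|\epsilon|^{-2/3}\ {\rm GeV}.
$$

At higher decoupling temperatures the outcome depends on $\gamma(\omega)$ at $\omega\gtrsim T$ and on the cutoff.

To conclude, neither $F(R)$ gravity nor a form factor removes the instability of GBG with the usual kinetics, and for fermions nonlinear effects do not bring it to a regular saturated state. Within (2.1), a linearly stable model needs baryon number violation soft enough at high frequency to satisfy (4.5), together with vanishing contact terms. Models that couple the current to an independent scalar field, such as that of Ref. [18], have a different action and are not covered by these results.
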